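\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}

\theoremstyle{plain}
\newtheorem{thmI}{Theorem}
\renewcommand{\thethmI}{\Roman{thmI}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ques*}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Spec}{Spec}

\title[Definability in function fields over the reals]{Obstructions to universal definability in function fields over the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F/\rr$ be a function field in one variable with $\sqrt{-1}\notin F$. We prove that the ring of $S$-integers of $F$ is not universally definable when the finite set $S$ contains a non-real place. Thus the analogue of Koenigsmann's theorem, known over global and non-archimedean local base fields, fails over $\rr$. We also prove that the non-squares of $F$ are not existentially definable. Both results come from a structure theorem: an existentially definable set which contains one sufficiently general function contains all but finitely many elements of an order interval around it.
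\end{abstract}
\maketitle

\section{Introduction}

A subset $D$ of a field $F$ is \emph{existentially definable} if it has the form
\begin{equation}\label{E:dioph}
D=\{x\in F\mid \exists y\in F^m: p_1(x,y)=\dots=p_r(x,y)=0\}
\end{equation}
with $p_1,\dots,p_r\in F[X,Y_1,\dots,Y_m]$. It is \emph{universally definable} if $F\setminus D$ has this form. Arbitrary parameters from $F$ are allowed.

Throughout, $C$ is a smooth projective geometrically connected curve of genus $\mathfrak g$ over $\rr$, and $F=\rr(C)$. A \emph{place} is a closed point of $C$. It is \emph{real} or \emph{non-real} according to whether its residue field is $\rr$ or $\cc$. For a finite set $S$ of places, the \emph{ring of $S$-integers} $\mc O_S$ consists of the functions without poles outside $S$. Our first result is the following.

\begin{thmI}\label{TI:rings}
If the finite set $S$ contains a non-real place, then $\mc O_S$ is not universally definable in $F$.
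\end{thmI}

Examples are $\rr[t,(t^2+1)^{-1}]$ and the ring $\rr[\cos\theta,\sin\theta]$ of trigonometric polynomials. Both have a rational function field as their field of fractions. If $C(\rr)=\emptyset$, then the theorem applies to every non-empty $S$.

Theorem~\ref{TI:rings} runs against a long series of positive results. Koenigsmann \cite{Koe} defined $\mathbb Z$ universally in $\mathbb Q$. This was extended to number fields by Park \cite{Par}, and to global function fields of odd characteristic by Eisentr\"ager and Morrison \cite{EM}. Daans and Dittmann \cite{DD} then proved that all rings of $S$-integers are universally definable in function fields over a class of base fields which includes the global and the non-archimedean local fields. Their work leaves open whether this is also true over $\rr$. Theorem~\ref{TI:rings} shows that it fails for every curve $C$.

The closest earlier negative result that we know is due to Koll\'ar \cite{Kol08}. By deforming sections of fibrations, he showed that $\rr[t]$ is not \emph{existentially} definable in $\rr(t)$. His argument starts from functions in an existentially definable set and produces others with more poles. To exclude a universal definition, one has to remove poles instead. This is impossible over $p$-adic fields, by \cite{DD}, so the argument must use something particular to $\rr$.

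For $f,q\in F$, write $|f|\le|q|$ if this inequality holds at all but finitely many points of $C(\rr)$. For $q\neq0$, we call
\[ I(f,q)=\{g\in F\mid |g-f|\le|q|\} \]
an \emph{interval} around $f$. We deduce Theorem~\ref{TI:rings} from Theorem~\ref{T:interval}, which says that an existentially definable set containing a general function $f$ of large degree contains all but finitely many elements of an interval around $f$.

The proof has three steps. We first show that a witness $y$ for $f$ in \eqref{E:dioph} lies on a family of rationally connected varieties over the $x$-line, all of whose points are solutions. Next, for $g$ near $f$, a form of Hensel's Lemma gives the member of this family above $g$ a real-analytic point along $C(\rr)$. Finally, a local-global principle gives it an $F$-rational point.

The same method applies to powers. The non-squares of a number field are existentially definable by a theorem of Poonen \cite{Poo}, and Colliot-Th\'el\`ene and Van Geel \cite{CTVG} extended this to all exponents. These results have no analogue over $\rr$ either.

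\begin{thmI}\label{TI:powers}
For every $n\ge2$, the set of elements of $F$ which are not $n$-th powers is not existentially definable.
\end{thmI}

We also find that the valuation ring of a non-real place is neither existentially nor universally definable (Corollary~\ref{C:valuations}).

We do not decide whether $\mc O_S$ is universally definable when $S$ is non-empty and all its places are real. An interval bounds the order of a pole at a real place, so it need not contain any element of such a ring. In particular, the following remains open.

\begin{ques*}
Is $\rr[t]$ universally definable in $\rr(t)$?
\end{ques*}

\section{Preliminaries on real curves and fibrations}

We use the notation $|f|\le|q|$ for real-analytic functions on $C(\rr)$ as well. The condition is vacuous if $C(\rr)=\emptyset$.

\begin{lem}\label{L:Weierstrass}
Let $v$ be a non-real place, $A=\mc O_{\{v\}}$ and $q\in F^\times$.
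\begin{enumerate}
\item There is a non-constant $a\in A$ with $|a|\le|q|$ and $|a|\le1$.
\item For every real-analytic $\alpha\colon C(\rr)\to\rr$, there are infinitely many $g\in A$ with $|g-\alpha|\le|q|$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $A$ is the coordinate ring of an affine curve with function field $F$ and compact real locus $C(\rr)$. Write $q=a_1/a_2$ with $a_1,a_2\in A$ and $a_1$ non-constant. A small real multiple $a$ of $a_1$ satisfies (1).

By the Chinese Remainder Theorem, some $g_0\in A$ agrees with $\alpha$ at each real zero of $a$ to the order of that zero. Then $\beta=(\alpha-g_0)/a$ is continuous. The Stone--Weierstrass Theorem gives $g_1\in A$ with $|g_1-\beta|\le\frac12$. Take $g=g_0+a(g_1+\lambda)$ with $\lambda\in[-\frac12,\frac12]$.
\end{proof}

Let $\mc M_C$ be the total ring of fractions of the ring of real-analytic functions on $C(\rr)$. It is an $F$-algebra, and it is the zero ring if $C(\rr)=\emptyset$.

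\begin{lem}\label{L:Hensel}
Let $Z\to\mathbb A^1_F$ be a smooth morphism and let $\xi\in Z(F)$ lie above $f\in F$. There is $q\in F^\times$ such that the fibre $Z_g$ has an $\mc M_C$-point for every $g\in I(f,q)$.
\end{lem}

\begin{proof}
We may assume that $C(\rr)\ne\emptyset$. Replace $Z$ by a locally closed curve through $\xi$ which is \'etale over $\mathbb A^1_F$. By the local structure of \'etale morphisms, after shrinking and translating we may assume that $f=0$, that $\xi=(0,0)$, and that $Z$ is given in the $(X,W)$-plane by $G=0\ne H$, where
\[ G=W+\sum_{2i+j\ge2}c_{ij}X^iW^j,\qquad H=1+\sum_{i+j\ge1}c'_{ij}X^iW^j. \]
For $0<\varepsilon<1$, put $r=\varepsilon/(1+\sum c_{ij}^2+\sum c_{ij}'^{\,2})$. All coefficients of
\[ r^{-1}G(r^2X,rW)-W\qquad\text{and}\qquad H(r^2X,rW)-1 \]
are bounded by $\varepsilon$ on $C(\rr)$, and so are analytic there. Choose $\varepsilon$ so small that both polynomials are bounded by $\frac12$ for complex $X,W$ with $|X|,|W|\le1$.

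Let $q=r^2$ and $g\in I(0,q)$. Then $g=r^2h$ with $|h|\le1$. By Rouch\'e's Theorem, at each point of $C(\rr)$ the polynomial $r^{-1}G(r^2h,rW)$ has exactly one root $w$ in the open unit disc, counted with multiplicity. This root is real and simple, so it depends analytically on the point. Since $H(g,rw)$ vanishes nowhere, $(g,rw)$ is the required point.
\end{proof}

All fields below have characteristic zero. A \emph{rationally connected} variety is geometrically integral, and rational connectedness and uniruledness are tested over an algebraic closure. A point is rationally connected and not uniruled. We call a field extension $L/E$ \emph{rationally connected} if $L$ is the function field of a smooth projective rationally connected $E$-variety. We use the following facts from \cite{GHS}, \cite[Chapter IV]{Kol96} and \cite[Chapter 4]{Deb}.

\begin{itemize}
\item A smooth projective rationally connected variety over the function field of a complex curve has a rational point. A tower of two rationally connected extensions is rationally connected.
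\item A finitely generated regular extension $L/K$ has a unique intermediate field $E$ such that $L/E$ is rationally connected and $E/K$ is not uniruled. We call $E$ the \emph{rational quotient} of $L/K$. Its formation commutes with extension of $K$.
\item In smooth projective families, uniruledness and rational connectedness are open and closed conditions.
\item A smooth projective rationally connected complex variety $Y$ is simply connected. Every point of $Y$ is of the form $h(0)$ for a morphism $h\colon\pp^1\to Y$ with $h^*T_Y$ ample.
\end{itemize}

\begin{lem}\label{L:pencil}
Let $Y$ be a smooth connected projective variety over an algebraically closed field. Let $x\colon Y\to\pp^1$ be a surjective morphism whose general fibre $\Theta$ has no uniruled component. If $K_Y+\Theta$ is not pseudo-effective, then $Y$ is birational over $\pp^1$ to $\Phi\times\pp^1$ for a variety $\Phi$ which is not uniruled.
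\end{lem}

\begin{proof}
For two general fibres $\Theta_1$ and $\Theta_2$, the pair $(Y,\frac12(\Theta_1+\Theta_2))$ is klt. By \cite[Corollary 1.3.3]{BCHM}, a minimal model program for this pair ends with a Mori fibre space. So there are a birational contraction $Y\dashrightarrow Y'$, with $Y'$ normal, projective and $\mathbb Q$-factorial, and a surjection $Y'\to\Phi$ with connected fibres and $\dim\Phi<\dim Y$, such that $-(K_{Y'}+\Theta')$ is ample over $\Phi$. Here $\Theta'$ is the strict transform of $\Theta$. As $\Theta$ is general, none of its components is contracted.

Let $T$ be the normalisation of a component of $\Theta'$. By hypothesis, $T$ is not uniruled. By adjunction \cite[Section 4.1]{Kol13}, we have $(K_{Y'}+\Theta')|_T\sim_{\mathbb Q}K_T+\Delta$ with $\Delta$ effective. Suppose that the general fibre of $T$ over its image in $\Phi$ had positive dimension. General complete intersection curves in these fibres would then lie in the smooth locus of $T$, cover a dense subset of $T$, and have negative $K_T$-degree. By \cite{MM}, this would make $T$ uniruled. Hence $T\to\Phi$ is generically finite onto its image. Therefore $\dim\Phi=\dim Y-1$ and $T$ dominates $\Phi$.

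A general fibre $V$ of $Y'\to\Phi$ is thus a smooth curve. It avoids the singular locus of $Y'$ and the indeterminacy locus of $x$, since both have codimension at least $2$. We have $\deg K_V+\Theta'\cdot V<0$ and $\Theta'\cdot V\ge1$. So $V\cong\pp^1$ and $\deg(x|_V)=\Theta'\cdot V=1$. It follows that $Y'\dashrightarrow\Phi\times\pp^1$ and $T\to\Phi$ are birational.
\end{proof}

\section{Rationally connected varieties over function fields}

\begin{thm}\label{T:LGP}
Let $Y$ be a smooth projective rationally connected variety over $F$, and let $Y^\circ\subseteq Y$ be a non-empty open subset. If $Y^\circ$ has an $\mc M_C$-point, then it has an $F$-point.
\end{thm}

\begin{rem}
Local-global questions of this kind go back to Colliot-Th\'el\`ene \cite{CT}. Theorem~\ref{T:LGP} is a weak form of the tight approximation property of Benoist and Wittenberg \cite{BW}. Approximation of sections of rationally connected fibrations was recently proved over complex curves by Du, Guo and Xie \cite{DGX}, and the case of real curves is the subject of a preprint of Wu \cite{Wu}. We claim no priority for Theorem~\ref{T:LGP}, and prove it here to keep the paper self-contained. The idea of approximating a map by grafting many rational curves onto it appears in \cite{Don,Gou}. The gluing arguments are standard in Oka theory \cite{For}.
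\end{rem}

We first work over $\cc$. Let $\mc Y$ be a smooth projective complex variety, and let $p\colon\mc Y\to\pp^1$ have rationally connected general fibre of dimension $n$. Fix a closed disc $\Delta=\{|z|\le\rho\}$ such that $p$ is smooth above its boundary circle $\gamma$.

Let $\Pi$ be a closed polydisc, possibly a point. A \emph{loop family} is a smooth map $\sigma\colon\gamma\times\Pi\to\mc Y$ with $p(\sigma(z,a))=z$, which is defined and holomorphic in $a$ on a neighbourhood of $\Pi$. A \emph{disc family} is a holomorphic map satisfying the same identity on a neighbourhood of $\Delta\times\Pi$. A loop family is \emph{approximable} if it is a limit of disc families in the $C^1$-topology on $\gamma\times\Pi$.

By a \emph{spray} on an open set $O\subseteq\mc Y$ we mean a holomorphic map $\varphi\colon O\times\pp^1\to\mc Y$ with $p(\varphi(y,w))=p(y)$ and $\varphi(y,0)=y$.

\begin{lem}\label{L:move}
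Let $\sigma$ be an approximable loop family, $\varphi$ a spray on $O$, and $J\subset\gamma$ a closed arc with $\sigma(J\times\Pi)\subseteq O$. Let $u(z,a)$ be a smooth complex function, holomorphic in $a$ near $\Pi$, which vanishes for $z\in\gamma\setminus J$. Then the loop family $\sigma'$ which equals $\varphi(\sigma,u)$ above $J$ and $\sigma$ elsewhere is approximable.
\end{lem}

\begin{proof}
Since $\sigma'$ depends continuously on $\sigma$, we may assume that $\sigma$ is a disc family. Take an open disc $U\supset\Delta$ and an open polydisc $\Pi'\supset\Pi$, both only slightly larger. Take open sets $J\subset V_0\Subset V_1\Subset U$ with $\sigma(\overline{V_1}\times\overline{\Pi'})\subseteq O$. Put $V=V_1\setminus\overline{V_0}$.

The map $p$ is a submersion along $\sigma$. A section of a holomorphic submersion over a Stein manifold has a fibrewise tubular neighbourhood, and holomorphic vector bundles on polydiscs are trivial \cite[Sections 3.3 and 5.3]{For}. So there is a holomorphic map $\psi(z,a,b)$, defined for $(z,a)$ near $\overline U\times\overline{\Pi'}$ and $b$ in a ball around $0\in\cc^n$, such that $\psi(z,a,\cdot)$ is a chart of $p^{-1}(z)$ centred at $\sigma(z,a)$. After shrinking the ball, $\psi$ takes values in $O$ for $z\in\overline{V_1}$.

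We claim that there are holomorphic maps $u_N\colon\cc\times\Pi'\to\pp^1$ which converge to $u$ in $C^1$ on $\gamma\times\Pi$, and to $0$ uniformly on $V\times\Pi'$. For $0<r<1$, consider
\[ \frac1{2\pi i}\int_J u(\zeta,a)\Bigl(\frac1{\zeta-rz}-\frac1{\zeta-z/r}\Bigr)\,d\zeta. \]
On $\gamma$, this is the Poisson mean of $u$, so it tends to $u$ in $C^1$ as $r\to1$. On compact subsets of $\cc\setminus J$, it tends to $0$ uniformly. For $r$ close to $1$, replace the integral by a fine Riemann sum. This is a rational function of $z$ with at most simple poles at finitely many points $z_j\in V_0\setminus\gamma$, and these points do not depend on $a$. Finally, add a very small non-zero multiple of $\sum_j(z-z_j)^{-2}$. The result has no points of indeterminacy in $\cc\times\Pi'$, which proves the claim.

For large $N$, for $(z,a)\in V\times\Pi'$ and for $b$ in a smaller ball, we can now write
\[ \varphi\bigl(\psi(z,a,b),u_N(z,a)\bigr)=\psi\bigl(z,a,b+c_N(z,a,b)\bigr). \]
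The maps $c_N$ are holomorphic and tend to $0$ uniformly.

Fix a smooth function $\chi$ with compact support in $V_1$ which equals $1$ near $\overline{V_0}$. For a bounded holomorphic map $h\colon V\times\Pi'\to\cc^n$, let $w$ be the solution of $\bar\partial w=h\,\bar\partial\chi$ given by the Cauchy--Green integral in $z$. Then
\[ T_0h=w-\chi h\qquad\text{and}\qquad T_1h=w+(1-\chi)h \]
are holomorphic for $z\in\cc\setminus\overline{V_0}$ and for $z\in V_1$, respectively. The operators $T_0$ and $T_1$ are bounded for the supremum norms, and $T_1h-T_0h=h$.

By the Cauchy estimates, for large $N$ the map $h\mapsto-c_N(\cdot,\cdot,T_1h)$ is a contraction of a small ball. Its fixed point $h_N$ tends to $0$. The two maps
\[ \psi(z,a,T_0h_N)\quad(z\in U\setminus\overline{V_0}),\qquad
\varphi\bigl(\psi(z,a,T_1h_N),u_N\bigr)\quad(z\in V_1) \]
agree for $z\in V$, so they define a disc family. The maps $T_0h_N$ and $T_1h_N$ tend to $0$ in $C^1$ on compact subsets of their domains. Hence these disc families converge to $\sigma'$.
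\end{proof}

\begin{lem}\label{L:Runge}
Every smooth section $s$ of $p$ over $\gamma$ has a neighbourhood $\Omega$ in $p^{-1}(\gamma)$ such that all loop families with values in $\Omega$ are approximable.
\end{lem}

\begin{proof}
Let $y_0\in s(\gamma)$. In the fibre through $y_0$, take $h\colon\pp^1\to p^{-1}(p(y_0))$ with $h(0)=y_0$ along which the tangent bundle of the fibre is ample. The derivatives at $0$ of the deformations of $h$ fixing $h(0)$ fill an open subset of the tangent space. So we can choose $n$ of them with linearly independent derivatives.

These curves are free in $\mc Y$, so evaluation at $0$ is a submersion $\operatorname{Hom}(\pp^1,\mc Y)\to\mc Y$ at each of them \cite[Section II.3]{Kol96}. Their deformations stay in fibres of $p$. Local sections of the evaluation map therefore give sprays $\varphi_1,\dots,\varphi_n$ near $y_0$. Put
\[ \Psi(y,w)=\varphi_n(\cdots\varphi_2(\varphi_1(y,w_1),w_2)\cdots,w_n). \]
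By the Inverse Function Theorem, there is a holomorphic map $\omega(y,y')$, defined for $y,y'$ near $y_0$ in the same fibre, with $\Psi(y,\omega(y,y'))=y'$ and $\omega(y,y)=0$.

By compactness, there are closed arcs $J_1,\dots,J_l$ such that maps $\Psi_j,\omega_j$ of this kind are defined near $s(J_j)$, and smooth functions $\chi_j\colon\gamma\to[0,1]$ supported in $J_j$ such that the sets $\{\chi_j=1\}$ cover $\gamma$. Given loop families $\sigma,\tau$ on $\gamma\times\Pi$, put $\sigma_0=\sigma$ and
\[ \sigma_j=\Psi_j\bigl(\sigma_{j-1},\,\chi_j\,\omega_j(\sigma_{j-1},\tau)\bigr) \]
above $J_j$, with $\sigma_j=\sigma_{j-1}$ elsewhere. If $\sigma$ and $\tau$ take values in a small enough neighbourhood $\Omega$ of $s(\gamma)$, then all these maps are defined. We have $\sigma_j=\tau$ wherever $\chi_j=1$ or $\sigma_{j-1}=\tau$, so $\sigma_l=\tau$. Each step consists of $n$ applications of Lemma~\ref{L:move}. Thus, for a given $\Pi$, if one loop family with values in $\Omega$ is approximable, then all of them are.

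It remains to see that $s$ itself is approximable. By what we have just shown, approximability is locally constant along any path of smooth sections over $\gamma$. The bundle $p^{-1}(\gamma)\to\gamma$ has simply connected fibres, so any two smooth sections are joined by such a path. Finally, $p$ has an algebraic section by \cite{GHS}, and its restriction to $\gamma$ is approximable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:LGP}]
Choose a model $p\colon\mc Y\to C$ of $Y$ with $\mc Y$ smooth and projective over $\rr$. Let $\partial\mc Y$ be the closure of $Y\setminus Y^\circ$. The given $\mc M_C$-point is a real-analytic section $s$ of $\mc Y(\rr)\to C(\rr)$ which maps no component into $\partial\mc Y$.

\textbf{Special case:} Suppose that $C=\pp^1_\rr$. Choose a complex coordinate $z$ in which complex conjugation is $z\mapsto1/\bar z$, so that $C(\rr)$ is the unit circle.

We may replace $Y$, $Y^\circ$ and $s$ by $Y\times Y$, $Y^\circ\times Y^\circ$ and $(s,s)$. As the new model, take a resolution of $\mc Y\times_C\mc Y$ which is an isomorphism over the smooth locus. The real vertical tangent bundle along the section is now a direct sum of two copies of one bundle on the circle, so it is trivial.

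A real-analytic frame and the fibrewise exponential map of a real-analytic metric give a fibrewise tubular neighbourhood of $s$. Complexifying it, we get an open holomorphic embedding $\psi(z,b)$, defined for $z$ near the unit circle and $b$ near $0\in\cc^n$, with
\[ p(\psi(z,b))=z,\qquad\psi(z,0)=s(z),\qquad\psi(1/\bar z,\bar b)=\overline{\psi(z,b)}. \]

Choose $\rho<1$ such that $\psi$ is defined above $M=\{\rho\le|z|\le\rho^{-1}\}$ and $p$ is smooth above $\gamma=\{|z|=\rho\}$. Let $\Pi\subset\cc^n$ be the closed polydisc of radius $r$ around $0$. For small $r$, Lemma~\ref{L:Runge} shows that $\psi|_{\gamma\times\Pi}$ is approximable. So for each $\varepsilon>0$ there is a disc family $\sigma$ with
\[ \sigma(z,a)=\psi(z,a+c(z,a))\quad\text{on }\gamma\times\Pi,\qquad\|c\|_{C^1}\le\varepsilon. \]

Let $\mc W$ be the Banach algebra of series $h=\sum_{j\in\mathbb Z}h_jz^j$ with $\|h\|=\sum|h_j|\rho^j<\infty$. It contains $C^1(\gamma)$ continuously. For $h\in\mc W^n$, put
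\[ b_h=\sum_{j<0}\bigl(h_jz^j+\overline{h_j}z^{-j}\bigr),\qquad a_h=b_h-h. \]
Both depend $\rr$-linearly on $h$. The series $a_h$ involves no negative powers, and $\|a_h\|\le\|h\|$. So $a_h$ is continuous on $\Delta=\{|z|\le\rho\}$, holomorphic inside, and bounded by $\|h\|$. Likewise, $b_h$ is continuous on $M$, holomorphic inside, and bounded by $2\|h\|$. It satisfies $b_h(1/\bar z)=\overline{b_h(z)}$.

Write $c=\sum_\alpha c_\alpha(z)a^\alpha$. The Cauchy estimates give $\|c_\alpha\|=O(\varepsilon r^{-|\alpha|})$. Hence, for small $\varepsilon$, the map $h\mapsto c(\cdot,a_h)$ is a contraction of the ball $\|h\|\le r/2$. Its fixed point $h$ has norm $O(\varepsilon)$ and satisfies
\[ \sigma(z,a_h(z))=\psi(z,b_h(z))\qquad(z\in\gamma). \]
Use the left side on $\Delta$, the right side on $M$, and the conjugate of the left side on the remaining disc. We obtain a continuous section of $p$ which commutes with conjugation and is holomorphic outside two circles. By Morera's Theorem, it is holomorphic everywhere. It is therefore algebraic and defined over $\rr$. As $\varepsilon\to0$, it tends to $s$ on the unit circle. So for small $\varepsilon$ it is not contained in $\partial\mc Y$, and it gives a point of $Y^\circ(F)$.

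\textbf{General case:} Fix a non-real place $v$. Choose $P,Q\in\mc O_{\{v\}}$ which are $C^1$-close to the coordinates of a map from $C(\rr)$ to the unit circle that is a diffeomorphism on each component. Then $t=P/Q$ has no critical point on $C(\rr)$.

Perturb $(P,Q)$ to a general real pair of sections of $\mc O_C(Nv)$, with $N$ large. Then $t$ is injective on the set of its critical points, and also on the finite set of points above which $p$ is not smooth. Both sets are stable under conjugation, so their non-real points have non-real images. Hence $t$ is unramified above $\pp^1(\rr)$. The set $\Gamma=t^{-1}(\pp^1(\rr))$ is thus a disjoint union of real-analytic circles, and $p$ is smooth above the union of circles $\Gamma'=\Gamma\setminus C(\rr)$.

Conjugation acts freely on $\Gamma'$. The quotient of $p^{-1}(\Gamma')\to\Gamma'$ by conjugation is a real-analytic bundle with connected fibres over a union of circles. It has a smooth section which maps no component into the image of $\partial\mc Y$, and hence, by approximation, a real-analytic one. Together with $s$, this gives an equivariant holomorphic section of $p$ near $\Gamma$.

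Equivariant meromorphic germs along $\Gamma$ are elements of $F\otimes_{\rr(t)}\mc M_{\pp^1}$, as one sees by taking traces against a basis of $F/\rr(t)$. So the Weil restriction $R_{F/\rr(t)}Y^\circ$ has an $\mc M_{\pp^1}$-point. It is open in $R_{F/\rr(t)}Y$, which is smooth, projective and rationally connected. By the special case it has an $\rr(t)$-point, and this is an $F$-point of $Y^\circ$.
\end{proof}

\section{Existential definability in function fields over the reals}

Fix a non-real place $v$. Let $k\subset\rr$ be a countable real closed subfield over which $C$ and $v$ are defined, and write $F_0=k(C)$. Then $F/F_0$ is regular.

For $N>\mathfrak g$, the line bundle $\mc O_C(Nv)$ is very ample of degree $2N$. Its space of sections $L(Nv)\subset F$ has dimension $2N+1-\mathfrak g$. We call $f\in F$ \emph{general of degree $2N$ over $k$} if $f=P/Q$ with $P,Q\in L(Nv)$, where the coordinates of the pair $(P,Q)$ in a basis defined over $k$ are algebraically independent over $k$. Such pairs are dense in $L(Nv)^2$, because $k$ is countable.

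The next statement is a relative of the theorem of Graber, Harris, Mazur and Starr \cite{GHMS}, which produces a family of rationally connected subvarieties from sections over sufficiently general curves. We need the curve to be the graph of $f$, and the family to contain the given section. Bounding a family of curves by means of an adjoint divisor is familiar from work on Geometric Manin's Conjecture \cite{LT}.

\begin{prop}\label{P:family}
Let $f$ be general of degree $2N>m+2\mathfrak g$ over $k$, and let $y\in F^m$. Put $L=F_0(f,y)$. There is a field $F_0\subseteq E\subseteq L$ such that $f$ is transcendental over $E$ and $L/E(f)$ is rationally connected.
\end{prop}

\begin{proof}
Put $e=2N$ and $\bar k=k(i)$. Since $f\notin F_0$, it is transcendental over $F_0$. Let $M$ be the rational quotient of $L(i)$ over the relative algebraic closure of $\bar k(C)(f)$ in $L(i)$. Choose a smooth projective $\bar k$-variety $W$ with function field $M$ such that $\bar k(C)$ and $f$ give morphisms
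\[ \pi\colon W\to C_{\bar k},\qquad x\colon W\to\pp^1. \]
Then $\dim W=d+2$ with $d\le m$. Let $\Lambda$ be an algebraic closure of $F_0$. The geometric generic fibre $W_\Lambda$ of $\pi$ is connected, because $\bar k(C)$ is algebraically closed in $\cc(C)$. By the choice of $M$, a general fibre of $x\colon W_\Lambda\to\pp^1$ has no uniruled component.

The inclusion $M\subseteq\cc(C)$ is a section $s\colon C_\cc\to W_\cc$ of $\pi$. It satisfies $x\circ s=f$ and sends the generic point of $C_\cc$ to the generic point of $W$. Let $H$ be the closure of $s$ over $\bar k$ in the scheme of sections of $\pi$. The function $f$ determines $(P,Q)$ up to a scalar, so
\[ \dim H\ge2(e+1-\mathfrak g)-1. \]
The evaluation map $H\times C\to W$ is dominant. By generic smoothness, the bundle $\mc N=s^*T_{W/C}$ is generated by its global sections at a general point. It has rank $d+1$, so it contains $\mc O^{d+1}$ with a cokernel of length $\deg\mc N$. Therefore
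\[ \dim H\le h^0(\mc N)\le d+1+\deg\mc N=d+1-K_{W/C}\cdot s. \]
Let $\Theta$ be a general fibre of $x$ in $W$. Since $\Theta\cdot s=e$, the two inequalities give
\begin{equation}\label{E:negative}
(K_{W/C}+\Theta)\cdot s\le d+2\mathfrak g-e<0.
\end{equation}

Suppose that $K_{W_\Lambda}+\Theta_\Lambda$ is pseudo-effective. Let $A$ be a general very ample divisor on $W$, and let $0<\delta<1$ be rational. The pair $(W,\Theta+\delta A)$ is log canonical, and $K_{W/C}+\Theta+\delta A$ is big on the generic fibre of $\pi$. So for a sufficiently divisible $l$, the line bundle $\mc L=\mc O_W(l(K_{W/C}+\Theta+\delta A))$ satisfies $\pi_*\mc L\ne0$. Direct images of relative log pluricanonical bundles of log canonical pairs are weakly positive \cite[Theorem 1.1]{Fuj}. On a curve, this says that $\pi_*\mc L$ is nef.

The natural map $(\pi_*\mc L)_\cc\to s^*\mc L$ is non-zero, since $s$ meets the generic point of $W$. Hence $\deg s^*\mc L\ge0$. Letting $\delta\to0$ contradicts \eqref{E:negative}.

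By Lemma~\ref{L:pencil}, we now have $\Lambda M=\Lambda(\Phi)(f)$, where $\Phi$ is not uniruled and $f$ is transcendental over $\Lambda(\Phi)$. The extensions $\Lambda L/\Lambda M$ and $\Lambda M/\Lambda(\Phi)$ are rationally connected. Hence $\Lambda(\Phi)$ is the rational quotient of $\Lambda L/\Lambda$.

Let $E$ be the rational quotient of $L/F_0$. Then $\Lambda E=\Lambda(\Phi)$ and $\Lambda E(f)=\Lambda M$. So $f$ is transcendental over $E$, and $L/E(f)$ is rationally connected because its base change $\Lambda L/\Lambda M$ is.
\end{proof}

\begin{thm}\label{T:interval}
Let $D\subseteq F$ be defined as in \eqref{E:dioph}, with $m$ quantified variables and coefficients in $F_0$. Suppose that $D$ contains a function $f$ which is general of degree $2N>m+2\mathfrak g$ over $k$. Then there is $q\in F^\times$ such that $I(f,q)\setminus D$ is finite.
\end{thm}

\begin{proof}
Choose $y\in F^m$ with $p_1(f,y)=\dots=p_r(f,y)=0$, and let $E$ be as in Proposition~\ref{P:family}. Consider the morphism
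\[ Z=\Spec E[f,y]\longrightarrow\Spec E[f]=\mathbb A^1_E. \]
Its generic fibre is birational to a smooth projective rationally connected variety. Spreading out, we find a dense open $U\subseteq\mathbb A^1_E$, a smooth projective family $\overline Z\to U$ of rationally connected varieties, and a common dense open subset $Z^\circ$ of $Z$ and $\overline Z$ which maps onto $U$.

The inclusion $E[f,y]\subseteq F$ is an $F$-point of $Z$ above $f$. Its image is the generic point of $Z$, so it lies in $Z^\circ(F)$. Apply Lemma~\ref{L:Hensel} to $Z^\circ_F\to\mathbb A^1_F$ and this point to obtain $q\in F^\times$.

Let $g\in I(f,q)\cap U(F)$. Then $Z^\circ_g$ is a non-empty open subset of $\overline Z_g$ with an $\mc M_C$-point. By Theorem~\ref{T:LGP}, it has an $F$-point. This point is an $E$-algebra homomorphism $E[f,y]\to F$ sending $f$ to $g$. The coefficients of $p_1,\dots,p_r$ lie in $E$, so the image of $y$ witnesses that $g\in D$. Since $F\setminus U(F)$ is finite, the theorem follows.
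\end{proof}

\begin{rem}
Intervals cannot be replaced by larger sets in Theorem~\ref{T:interval}, since they are themselves existentially definable. Indeed, by a theorem of Witt, $g\in I(f,q)$ if and only if $q^2-(g-f)^2$ is a sum of two squares.
\end{rem}

All our applications use the following choice of $f$.

\begin{lem}\label{L:test}
Let $S$ be a finite set of places defined over $k$, and let $N>\mathfrak g$. There is a general function $f$ of degree $2N$ over $k$ which is regular and positive on $C(\rr)$, is regular at $v$, and has a simple pole outside $S$.
\end{lem}

\begin{proof}
Choose the pair $(P,Q)$ with algebraically independent coordinates and close to $(1,1)$. Then $P$ and $Q$ are positive on $C(\rr)$. As generic sections of a very ample line bundle, they have disjoint reduced divisors which avoid $S\cup\{v\}$. Take $f=P/Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TI:rings}]
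Let $v\in S$ be non-real, and suppose that $D=F\setminus\mc O_S$ is existentially definable. Choose $k$ so that $C$, the places in $S$ and a definition of $D$ are defined over $k$. For large $N$, take $f$ as in Lemma~\ref{L:test}. Then $f\in D$. By Theorem~\ref{T:interval}, some interval $I(f,q)$ contains only finitely many elements of $\mc O_S$. But $f$ is real-analytic on $C(\rr)$. So by Lemma~\ref{L:Weierstrass}, this interval contains infinitely many elements of $\mc O_{\{v\}}\subseteq\mc O_S$, a contradiction.
\end{proof}

\section{Application to powers and valuation rings}

\begin{proof}[Proof of Theorem~\ref{TI:powers}]
Suppose that the set $D$ of elements which are not $n$-th powers is existentially definable. Fix a non-real place $v$, and choose $k$ so that $C$, $v$ and a definition of $D$ are defined over $k$. For large $N$, take $f$ as in Lemma~\ref{L:test}. It has a simple pole, so $f\in D$. By Theorem~\ref{T:interval}, some interval $I(f,q)$ contains only finitely many $n$-th powers.

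The function $\alpha=f^{1/n}$ is real-analytic on $C(\rr)$, and it is bounded by some $c>0$. Let $a$ be as in Lemma~\ref{L:Weierstrass}(1), and put $\varepsilon=n^{-1}(1+c)^{1-n}$. By Lemma~\ref{L:Weierstrass}(2), there are infinitely many $h\in F$ with $|h-\alpha|\le\varepsilon|a|$. Each of them satisfies
\[ |h^n-f|\le n(1+c)^{n-1}|h-\alpha|\le|a|\le|q|. \]
So $I(f,q)$ contains infinitely many $n$-th powers, a contradiction.
\end{proof}

The valuation ring of a real place of $\rr(t)$ is existentially definable by work of Denef \cite{Den}. Over many other base fields, including the $p$-adic fields, this holds for the valuation rings of all places \cite{BDD}. Non-real places behave differently.

\begin{cor}\label{C:valuations}
The valuation ring $\mc O_{C,v}$ of a non-real place $v$ is neither existentially nor universally definable in $F$.
\end{cor}

\begin{proof}
Suppose that $\mc O_{C,v}$ is existentially definable. It contains the functions $f$ of Lemma~\ref{L:test}, so it contains all but finitely many elements of some interval $I(f,q)$. The element $a$ of Lemma~\ref{L:Weierstrass}(1) is non-constant, so it has a pole at $v$. For $0<\lambda\le1$, the functions $f+\lambda a$ therefore lie in $I(f,q)$ but not in $\mc O_{C,v}$, a contradiction.

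Let $\varpi$ be a uniformiser at $v$. Then $x\in\mc O_{C,v}$ if and only if $x=0$ or $(\varpi x)^{-1}\notin\mc O_{C,v}$. So a universal definition of $\mc O_{C,v}$ would give an existential one.
\end{proof}

\end{document}
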